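\documentclass[12pt]{amsart}
\usepackage{amssymb,euscript,tikz}
\calclayout
\newcommand\R{\mathbb R}
\renewcommand\P{\mathcal P}
\newcommand\Q{\mathcal Q}
\newcommand\T{\EuScript T}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\x{\times}
\newcommand\norm[1]{\lVert#1\rVert}
\renewcommand\div{\operatorname{div}}
\newcommand\curl{\operatorname{curl}}
\newcommand\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{Locking of Quadrilateral Finite Elements of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the standard displacement method for nearly incompressible
elasticity and for the Reissner--Mindlin plate, with shape functions
obtained from polynomials by bilinear mappings. On triangles and
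rectangles, a sufficiently high degree is known to give convergence
uniformly in the Lam\'e parameter or the thickness. We show that on
quadrilaterals no degree does. On a uniformly meshed trapezoid or
frustum, the $h$, $p$, and $hp$ versions for elasticity all lock
completely. For a clamped, simply connected polygon and degree $r\ge6$,
the method converges uniformly on all shape-regular meshes if and only if
the polygon is convex. The order is then $r-2$, and this cannot be
improved in general. For plates the same holds with $r\ge7$ and order
$r-3$. The cause is the presence of elements with parallel sides. When
these are excluded, which can be arranged by slightly moving the vertices,
elements of degree $r\ge5$ attain the optimal order $r$ for elasticity.
\end{abstract}

\maketitle

\section{Introduction}
A quadrilateral finite element is usually defined by a space $\hat V$ of
polynomials on the unit square $\hat K$, which is carried to each element
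of a mesh by a bilinear map. The approximation properties of such elements
are well understood. Let $\Q_r$ denote the polynomials of degree at most
$r$ in each variable, and $\P_r$ those of total degree at most $r$. The
inclusion $\hat V\supseteq\Q_r$ is sufficient for an $H^1$ error of order
$h^r$ on all shape-regular meshes \cite{ciarlet,girault-raviart}. Arnold,
Boffi, and Falk \cite{abf} proved, using a mesh of trapezoids, that it is
also necessary.

In many applications, however, it is not enough to approximate smooth
functions. They must be approximated subject to a constraint. The
displacement of a nearly incompressible body is nearly divergence-free, and
the rotation of a thin plate is nearly the gradient of its deflection. If
too few finite element functions satisfy the constraint, then the method
does not converge uniformly in the large parameter $\lambda$ which enforces
it, and we say that it \emph{locks}.

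The classical remedy is to raise the degree. On triangles, degree $r\ge4$
gives the optimal order for smooth solutions of the elasticity equations,
uniformly in $\lambda$ \cite{scott-vogelius,guzman-scott}, and the $p$
version is uniformly accurate \cite{vogelius}. Babu\v ska and Suri
\cite{babuska-suri} analyzed triangles and rectangles systematically. They
found that $\Q_r$ elements on rectangular meshes lose one order, and that
the $p$ and $hp$ versions are free of locking. A parallel theory for plates
is given in \cite{sbs}. Such results underlie the widespread use of high
order displacement elements for these problems; see
\cite{suri,heisserer}, where curved elements and finite deformations are
also considered. It was pointed out in \cite{abf,abf-plates} that
conclusions reached for rectangles may fail for general quadrilaterals. To
our knowledge it has not been determined whether a high degree prevents
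locking on such meshes.

We shall show that it does not, whatever the degree. Our first example is a
trapezoid, or a frustum in three dimensions, which is held fixed on its
slanted sides, pressed on one base, and meshed in the obvious way. For every
mesh size and every degree, the computed displacement tends to zero as
$\lambda\to\infty$, while the true displacement does not.

We then consider a simply connected polygon $\Omega$ clamped on its whole
boundary. Here the outcome depends on the shape of the domain. If $\Omega$
is not convex, there is a single shape-regular mesh sequence on which all
mapped polynomial elements lock. On these meshes a thin plate is forced to
have vanishing deflection at an interior point, as if a pillar stood there.
If $\Omega$ is convex, $\Q_r$ elements of high enough degree converge
uniformly on all shape-regular meshes. The orders in $H^1$ which we obtain
for smooth solutions, uniformly in $\lambda$, are these.
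\begin{center}\small
\medskip
\begin{tabular}{l|l|l}
shape-regular meshes of & elasticity & plate\\ \hline
a nonconvex polygon & locking for all $r$ & locking for all $r$\\
a convex polygon & $r-2$ \ ($r\ge6$) & $r-3$ \ ($r\ge7$)\\
any polygon, no nearly parallel sides & $r$ \ ($r\ge5$) & $r-1$ \ ($r\ge6$)
\end{tabular}
\medskip
\end{center}
The second row is sharp, even for asymptotically parallelogram meshes of a
square. On those meshes the nine-node element for elasticity and the
sixteen-node element for plates lock. The last row is a quadrilateral
counterpart of the result for triangles. It shows that for elasticity,
generic quadrilaterals give a higher order than squares do.

All of this is governed by the two points, outside an element, at which its
opposite sides meet when extended. Wachspress \cite{wachspress} recognized
such points as the obstacle to shape functions which are polynomial in the
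physical variables. The bilinear mapping removes that obstacle for
continuous functions. We find that on trapezoids it returns for stream
functions, and that it is the only obstacle. Our positive results use edge
data of the type in the Argyris triangle and in the $C^1$ quadrilaterals of
Brenner and Sung \cite{brenner-sung} and Kapl, Sangalli, and Takacs
\cite{kst}. Those quadrilateral elements cannot themselves be used here,
since their gradients are in general rational in the reference variables.

We note the limits of these results. They concern exact integration and
very large $\lambda$; in the first example the transition occurs at
$\lambda\approx h^{-2r}$. The meshes used for nonconvex polygons are graded
toward a point. On convex polygons we do not settle whether elements of
degrees $3$ to $5$ for elasticity, or $4$ to $6$ for plates, always
converge uniformly.

Section~2 reduces locking to a question of approximation. The
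counterexamples are in Section~3 and the positive approximation results in
Section~4. They are combined in Section~5.

\section{Locking and constrained approximation}
The material of this section is standard in substance; compare
\cite{babuska-suri,sbs}. We write $\norm{\cdot}_k$ for the $H^k$ norm. Both
of our problems ask for $u^\lambda$ in a space $H$ such that
\begin{equation}\label{eq:prob}
\A_\lambda(u^\lambda,v):=\A(u^\lambda,v)+\lambda(\B u^\lambda,\B v)=f(v)
\quad\text{for all $v\in H$},
\end{equation}
where $\lambda\ge1$ and $f\in H'$. For \emph{elasticity}, $H$ consists of
the $H^1$ vector fields vanishing on a nonempty union $\Gamma$ of sides of
$\Omega$, $\A(u,v)=(\varepsilon u,\varepsilon v)$ with $\varepsilon$ the
symmetric gradient, and $\B=\div$. For the clamped \emph{plate}, $H$
consists of the pairs $u=(\theta,w)\in H^1_0(\Omega)^2\x H^1_0(\Omega)$,
$\A$ is the bending form, which is equivalent to
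$\norm{\varepsilon\theta}_0^2$, $\B u=\nabla w-\theta$, and $\lambda$ is
proportional to the inverse square of the thickness. In both cases $\A_1$
is coercive on $H$.

Meshes consist of convex quadrilaterals and have no hanging nodes. They are
\emph{shape-regular} if their elements, translated and scaled to unit
diameter, stay in a compact family of nondegenerate convex quadrilaterals.
For each element $K$ let $F:\hat K\to K$ be a bilinear isomorphism. Let
$H_h$ consist of the $v\in H$ such that the components of $v\circ F$ belong
to $\Q_r$ for every element, and let $u_h^\lambda\in H_h$ be the Galerkin
solution. Put
\begin{equation*}
Z=\ker\B,\qquad Z_h=Z\cap H_h,\qquad
E_h(f)=\sup_{\lambda\ge1}\norm{u^\lambda-u_h^\lambda}_1,
\end{equation*}
and let $u^\infty\in Z$ and $u_h^\infty\in Z_h$ solve $\A(u,z)=f(z)$ for
all $z$ in $Z$ and $Z_h$, respectively. The method \emph{converges
uniformly} on a mesh sequence if $E_h(f)\to0$ for every $f$, and otherwise
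it \emph{locks}. Distances below are measured in $H^1$.

\begin{thm}\label{thm:abstract}
For a shape-regular mesh sequence with $h\to0$:
\begin{enumerate}
\item $E_h(f)\ge\norm{u^\infty-u_h^\infty}_1\ge\dist(u^\infty,Z_h)$.
\item The method converges uniformly if and only if $\dist(z,Z_h)\to0$
for every $z\in Z$.
\item If $u^\lambda=z+\lambda^{-1/2}y$ with $z\in Z$, then
$\norm{u^\lambda-u_h^\lambda}_1\le C[\dist(z,Z_h)+\dist(y,H_h)]$, with $C$
independent of $\lambda$ and $h$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\A_\lambda(u^\lambda,u^\lambda)$ is bounded, every weak limit of
$u^\lambda$ as $\lambda\to\infty$ lies in $Z$, and so equals $u^\infty$.
Hence
\begin{equation}\label{eq:limit}
\A_\lambda(u^\lambda-u^\infty,u^\lambda-u^\infty)
=f(u^\lambda-u^\infty)\to0.
\end{equation}
The same holds in $H_h$, and the first assertion follows. The third holds
because $u_h^\lambda$ is the best approximation in the norm of
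$\A_\lambda$. For the second, necessity follows from the first on taking
$f=\A(z,\cdot\,)$, for which $u^\lambda=z$ for all $\lambda$. As to
sufficiency, given $\epsilon>0$, \eqref{eq:limit} and best approximation
bound the error by $\epsilon+C\dist(u^\infty,Z_h)$ for all $\lambda$ beyond
some $\lambda_0$ independent of $h$. The solutions with
$\lambda\le\lambda_0$ form a compact set, on which the usual convergence is
uniform.
\end{proof}

The first assertion holds for any subspace of $H$. Every finite dimensional
space of polynomials lies in some $\Q_r$, so our counterexamples will apply
to all polynomial reference spaces, including the serendipity spaces.

Suppose that $\Omega$ is a simply connected polygon and
$\Gamma=\partial\Omega$. Then each $z\in Z$ has a \emph{stream function}
$\psi\in H^2_0(\Omega)$, with $z=\curl\psi$ for elasticity and
$z=(\nabla\psi,\psi)$ for the plate, and $\norm z_1$ is equivalent to
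$\norm\psi_2$. Define
\begin{gather*}
D_m(K)=\{\,\psi\in C^1(K)\,|\,(\nabla\psi)\circ F\in\Q_{m-1}^2\,\},\\
\Sigma_m=\{\,\psi\in H^2_0(\Omega)\,|\,\psi|_K\in D_m(K)
\text{ for all $K$}\,\}.
\end{gather*}
Denote the reference coordinates by $\xi,\eta$. Since $F_\xi$ is
independent of $\xi$ and $F_\eta$ of $\eta$, the chain rule shows that
$\psi\circ F\in\Q_m$ for $\psi\in D_m(K)$. It follows that
\begin{equation*}
\P_m\subset D_m(K),\qquad \P_k\,D_m(K)\subset D_{m+k}(K).
\end{equation*}
For elasticity, the stream functions of $Z_h$ form the space
$\Sigma_{r+1}$. For the plate, they are the $\psi\in\Sigma_{r+1}$ with
$\psi\circ F\in\Q_r$ on each element, and so they include $\Sigma_r$.

\section{Approximation theory of trapezoidal elements}
We begin with an example which needs no stream function. Let $d=2$ or $3$,
let $\omega=(0,1)^{d-1}$, and let $\Omega$ be the image of
$\omega\x(1,2)$ under $(s,y)\mapsto(ys,y)$. Take for $\Gamma$ the image of
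$\partial\omega\x[1,2]$, and for the load a unit pressure on the lower
base, $f(v)=\int_\omega v_d(s,1)\,ds$. The image of a tensor product
partition of $\omega\x(1,2)$ is a mesh of trapezoids if $d=2$
(Figure~\ref{fg:meshes}a) and of trilinear hexahedra if $d=3$. In either
case we use mapped $\Q_r$ elements.

\begin{thm}\label{thm:wedge}
For this elasticity problem $u^\infty\ne0$, but $u_h^\infty=0$ for every
such mesh and every $r$. If the layers of the mesh have thickness $h$, then
$\norm{u_h^\lambda}_1\le C(\lambda h^{2r})^{-1/2}$, with $C$ depending only
on $r$.
\end{thm}

\begin{proof}
Let $\beta\in C_c^\infty(\omega)$ have integral $1$. The radial field
$z(x,y)=\beta(x/y)\,y^{-d}(x,y)$ belongs to $Z$ and $f(z)=1$. Hence
$u^\infty\ne0$.

For $v\in H_h$, the flux through the section at height $y$ is
\begin{equation*}
q(y)=y^{d-1}\int_\omega v_d(ys,y)\,ds .
\end{equation*}
On each layer, $q$ is $y^{d-1}$ times a polynomial of degree at most $r$.
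Also $f(v)=q(1)$, and $q'(y)$ is the integral of $\div v$ over the section.
If $\div v=0$, then $q$ is constant. It agrees on a layer with a polynomial
vanishing at $y=0$, so the constant is zero. Thus $f$ vanishes on $Z_h$,
and $u_h^\infty=0$.

For general $v\in H_h$ choose a layer $I$ with
$\norm{q'}_{L^2(I)}\le h^{1/2}\norm{q'}_{L^2(1,2)}$. On $I$ we have
$q'=y^{d-2}S$ with $S\in\P_r$, and $q(y)=\int_0^yt^{d-2}S(t)\,dt$. By
scaling, $|S|\le Ch^{-r-1/2}\norm S_{L^2(I)}$ on $[0,2]$. Therefore
\begin{equation}\label{eq:flux}
|f(v)|\le\sup_I|q|+\norm{q'}_{L^1(1,2)}\le Ch^{-r}\norm{\div v}_0.
\end{equation}
With $v=u_h^\lambda$ this gives
$\A_\lambda(v,v)\le Ch^{-r}\lambda^{-1/2}\A_\lambda(v,v)^{1/2}$, and the
estimate follows.
\end{proof}

\begin{remarks}
1.~If we use instead the load $\A(z,\cdot\,)$, the solution is the smooth
field $z$ for all $\lambda$. On uniform meshes the classical estimate bounds
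the error by $C\lambda^{1/2}h^r$, so the method converges when
$\lambda h^{2r}\to0$. By \eqref{eq:flux} it does not converge when
$\lambda h^{2r}\to\infty$.

2.~Traction boundaries are not essential. Suppose that a polygon with a
hole is clamped everywhere, and that a coarse mesh contains a trapezoid
with one slanted side on each boundary component. The same proof shows that,
on every uniform refinement and for every $r$, no field in $Z_h$ has a net
flux around the hole.
\end{remarks}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\begin{scope}[xshift=-6.4cm,yshift=-3.6cm,xscale=1.7,yscale=2.4]
\foreach \s in {0,0.25,0.5,0.75,1} {\draw (\s,1)--({2*\s},2);}
\foreach \y in {1,1.25,1.5,1.75,2} {\draw (0,\y)--(\y,\y);}
\draw[very thick] (0,1)--(0,2);
\draw[very thick] (1,1)--(2,2);
\end{scope}
\foreach \k in {0,...,11} {
 \pgfmathsetmacro\ra{2.4*pow(2,-\k/4)}
 \pgfmathsetmacro\rb{2.4*pow(2,-(\k+1)/4)}
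 \draw ({90*\k}:\ra)--({90*\k+90}:\rb);}
\draw (0,0)--(2.4,0) (0,0)--(0,2.018) (0,0)--(-1.697,0) (0,0)--(0,-1.427);
\draw (0.3,0)--(0,0.505);
\draw[very thick] (2.4,0)--(1.2,0)--(0,-1.427);
\node[right] at (2.4,0) {$P_0$};
\node[above] at (0,2.018) {$P_1$};
\node[left] at (-1.697,0) {$P_2$};
\node[below] at (0,-1.427) {$P_3$};
\node[below right] at (1.15,0) {$P_4$};
\end{tikzpicture}
\caption{\label{fg:meshes} a.~The mesh of Theorem~\ref{thm:wedge}.
b.~A spiral of similar trapezoids, with $L=8$. Heavy lines are clamped.}
\end{figure}

For the rest of the paper $\Omega$ is a simply connected polygon and
$\Gamma=\partial\Omega$. We call the nonparallel sides of a trapezoid its
\emph{legs}, and the point where their lines meet its \emph{apex}. A
function in $D_m(K)$ restricts to a polynomial on each side of $K$, and we
regard this polynomial as defined on the whole line containing the side.

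\begin{lem}\label{lem:apex}
If $K$ is a trapezoid and $\psi\in D_m(K)$, then the restrictions of $\psi$
to the two legs take the same value at the apex.
\end{lem}

\begin{proof}
With the origin at the apex, we may take
$F(\xi,\eta)=\rho(\eta)(P+\xi P')$, where $\rho$ is affine and vanishes at
some $\eta_*$. The polynomial $\hat\psi=\psi\circ F$ satisfies
$\hat\psi_\xi=\rho(\eta)\,P'\cdot(\nabla\psi)\circ F$, and the last factor
is a polynomial. Hence $\hat\psi(0,\eta_*)=\hat\psi(1,\eta_*)$.
\end{proof}

A chain of trapezoids with a common apex therefore transmits the boundary
condition to the apex. In a nonconvex polygon that point can lie inside the
domain, and the chain can wind in toward it.

\begin{thm}\label{thm:spiral}
Suppose that $\Omega$ is not convex. Then there are a point $a\in\Omega$
and a shape-regular sequence of meshes $\T_n$, with $h=O(1/n)$ and
$O(n^2\log^2n)$ elements, such that for every $m$
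\begin{equation}\label{eq:pin}
|\phi(a)|\le\epsilon_n\norm\phi_2\quad\text{for all $\phi\in\Sigma_m$},
\end{equation}
where $\epsilon_n=\epsilon_n(m)\to0$. Consequently there is a $c>0$ such
that, for all $m$ and all $\psi\in H^2_0(\Omega)$,
\begin{equation*}
\liminf_{n\to\infty}\ \inf_{\phi\in\Sigma_m}\norm{\psi-\phi}_2
\ge c|\psi(a)|.
\end{equation*}
\end{thm}

\begin{proof}
In the complex plane let $P_k=(2^{-1/4}i)^k$, so that $P_{k+4}=P_k/2$, and
let
\begin{equation*}
K_k=\{\,\rho[(1-\xi)P_k+\xi P_{k+1}]\;|\;\tfrac12\le\rho\le1,\
0\le\xi\le1\,\}.
\end{equation*}
These are similar trapezoids with apex $0$. Let $\Pi_k$ be the pentagon
with vertices $P_k,\dots,P_{k+4}$, so that $\Pi_k=K_k\cup\Pi_{k+1}$. Set
$L=4\lceil\log^2(n+1)\rceil$. We partition $\Pi_0$ into $K_0,\dots,K_{L-1}$
and five triangles filling $\Pi_L$. The triangles are $0P_kP_{k+1}$ for
$k=L+1,L+2,L+3$, together with $0P_{L+4}P_{L+1}$ and $P_{L+4}P_LP_{L+1}$.
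This partition has no hanging nodes (Figure~\ref{fg:meshes}b).

The pentagon $\Pi_0$ has a reentrant corner at $P_4$. It meets the convex
sector bounded by the rays from $P_4$ through $P_0$ and $P_3$ only in its
sides $P_4P_0$ and $P_4P_3$. Hence there is an affine map which takes $P_4$
to a reentrant corner of $\Omega$, these two sides into $\partial\Omega$,
and the rest of $\Pi_0$ into $\Omega$. Since $D_m$ is affine invariant, we
may assume that this map is the identity, and we take $a=0$. Triangulate the
polygon $\Omega\setminus\Pi_0$ without adding vertices.

Now cut each triangle into three quadrilaterals by joining its barycenter
to the midpoints of its sides, and each $K_k$ into four by joining opposite
midpoints. Finally, cut each of these quadrilaterals into the images of
$n\x n$ equal subsquares of $\hat K$. This defines $\T_n$. Before the last
step only finitely many similarity classes occur, independently of $n$, so
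the sequence is shape-regular.

The elements in the strips $1-1/(4n)\le\rho\le1$ of $K_0,\dots,K_{L-1}$ are
trapezoids with apex $0$, each sharing a leg with the next. The first leg
lies on $\partial\Omega$. The last is the segment
$e=[\delta-\delta/(4n),\delta]$ of the real axis, where $\delta=2^{-L/4}$.
Let $\phi\in\Sigma_m$, and let $g$ be the polynomial which agrees with
$\phi$ on $e$. By Lemma~\ref{lem:apex}, $g(0)=0$. Since $g'$ has degree at
most $m-1$, scaling and the trace theorem on the real axis give
\begin{equation*}
|\phi(\delta)|\le\delta\sup_{[0,\delta]}|g'|
\le C\delta n^{m-1}(\delta/n)^{-1/2}\norm{g'}_{L^2(e)}
\le Cn^m\delta^{1/2}\norm\phi_2.
\end{equation*}
The trace theorem also gives
$|\phi(\delta)-\phi(0)|\le C\delta^{1/2}\norm\phi_2$. As $\delta$ decays
faster than any power of $n$, this proves \eqref{eq:pin}. The last assertion
follows from
$|\psi(a)|\le(C+\epsilon_n)\norm{\psi-\phi}_2+\epsilon_n\norm\psi_2$.
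\end{proof}

In a convex domain the same constraints lower the order of approximation.
Let $\Omega$ be the unit square, and put
\begin{equation*}
G(x,y)=(x+y\sigma(x),y),\qquad \sigma(x)=x(1-x)/2.
\end{equation*}
This is a diffeomorphism of $\bar\Omega$ onto itself. For $n$ even, let
$h=1/n$, $x_i=ih$, $y_j=jh$, and consider the mesh with vertices
$G(x_i,y_j)$. Its elements are trapezoids with horizontal bases. These
meshes are shape-regular, quasi-uniform, and asymptotically parallelogram
in the sense of \cite{abf}.

\begin{thm}\label{thm:lower}
Let $m\ge3$. There are $\psi\in C_c^\infty(\Omega)$ and $c>0$ such that, on
these meshes and for small $h$, $\norm{\psi-\phi}_2\ge ch^{m-3}$ whenever
$\phi$ belongs to some $\Sigma_k$ and has degree at most $m$ on every edge.
\end{thm}

\begin{proof}
Let $t(x,y)=-\sigma'(x)/(1+y\sigma'(x))$. The element $K_{ij}$ with lower
left vertex $G(x_i,y_j)$ has its apex at height
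$y_j+1/t(x_{i+1/2},y_j)$; this is finite because $n$ is even. For a function
$v$ which is smooth on each leg, let $c_{ijk}(v)$ be the $k$th Taylor
coefficient of $y\mapsto v(G(x_i,y))$ at $y_j$, taken from above. By
Lemma~\ref{lem:apex},
\begin{equation*}
\sum_{k=0}^m[c_{i+1,j,k}(\phi)-c_{ijk}(\phi)]\,t(x_{i+1/2},y_j)^{m-k}=0.
\end{equation*}
Sum over $i$ by parts. The coefficients vanish for $i=0$ and $i=n$, and the
terms with $k=m$ cancel. We get $\Lambda_j(\phi)=0$, where
\begin{equation*}
\Lambda_j(v)=\sum_{k=0}^{m-1}\sum_{i=1}^{n-1}c_{ijk}(v)
\bigl[t(x_{i-1/2},y_j)^{m-k}-t(x_{i+1/2},y_j)^{m-k}\bigr].
\end{equation*}

Define $\psi$ by $\psi(G(x,y))=\beta(x)\gamma(y)$, where
$\beta,\gamma\in C_c^\infty(0,1)$, $\beta$ is nonnegative and not zero, and
$\gamma(y)=(y-1/2)^{m-1}$ near $1/2$. Then
$\Lambda_j(\psi)=\Lambda(y_j)+O(h)$ with
\begin{equation*}
\Lambda(y)=-\sum_{k=0}^{m-1}\frac{\gamma^{(k)}(y)}{k!}
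\int_0^1\beta\,\partial_x(t^{m-k})\,dx.
\end{equation*}
Since $\partial_xt=(1+y\sigma')^{-2}>0$, we have $\Lambda(1/2)<0$. Hence
$h\sum_j|\Lambda_j(\psi)|\ge c_0>0$ for small $h$.

Put $v=\psi-\phi$ and $K=K_{ij}$. Let $p$ be the affine function with the
same mean value and mean gradient as $v$ on $K$. Then, on $K$,
\begin{equation*}
|v-p|\le Ch\norm v_{H^2(K)},\qquad
|p|+|\nabla p|\le Ch^{-1}\norm v_{H^1(K)}.
\end{equation*}
On the left leg of $K$, replace $\psi$ by its Taylor polynomial of degree
$m-1$, which changes it by $O(h^m)$. Then $v-p$ becomes a polynomial of
degree at most $m$, and an inverse inequality gives, for $k\le m-1$,
\begin{equation*}
|c_{ijk}(v)|\le Ch^{-k}(h\norm v_{H^2(K)}+h^m)+Ch^{-1}\norm v_{H^1(K)}
\le C(h^{2-m}\norm v_{H^2(K)}+h).
\end{equation*}
The brackets in $\Lambda_j$ are $O(h)$, so by the Cauchy--Schwarz inequality
\begin{equation*}
c_0\le h\sum_j|\Lambda_j(v)|\le C(h^{3-m}\norm v_2+h).\qedhere
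\end{equation*}
\end{proof}

\section{Approximation theory of general quadrilateral elements}
We now show that, for $m\ge7$, the only constraints which $D_m(K)$ places
on boundary values, beyond those at the vertices, are of the kind found in
Lemma~\ref{lem:apex}. The difficulty is to obtain bounds which remain
uniform as $K$ approaches a trapezoid or a parallelogram. We therefore work
in the projective plane and use formulas which depend continuously on $K$.

Write $F=F(0,0)+\xi X+\eta Y+\xi\eta W$. With $\x$ denoting the determinant
of two vectors, the Jacobian is
\begin{equation*}
J=j_0+j_1\xi+j_2\eta,\qquad j_0=X\x Y,\quad j_1=X\x W,\quad j_2=W\x Y,
\end{equation*}
and we may assume $J>0$ on $\hat K$. Let $e_1,\dots,e_4$ be the sides
$\xi=0$, $\xi=1$, $\eta=0$, $\eta=1$. Then $j_2=0$ exactly when $e_1$ and
$e_2$ are parallel, and $j_1=0$ exactly when $e_3$ and $e_4$ are. For
$0\le s\le1$, the affine function $L_s(x)=(x-F(s,0))\x(Y+sW)$ satisfies
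\begin{equation}\label{eq:L}
L_s\circ F=(\xi-s)J(s,\eta),\qquad L_s=(1-s)L_0+sL_1+j_1s(1-s).
\end{equation}
Set $j(s)=J(s,0)$, and define affine functions $\ell_i$ vanishing on $e_i$
by
\begin{equation*}
\ell_1=L_0,\quad \ell_2=L_1,\quad \ell_3=X\x(x-F(0,0)),\quad
\ell_4=(X+W)\x(x-F(0,1)).
\end{equation*}
Thus $\ell_3\circ F=\eta j(\xi)$. Any three of the $\ell_i$ are linearly
independent, since $K$ is nondegenerate.

We identify $\P_m$ with the homogeneous polynomials of degree $m$ in three
variables. The lines of $e_1$ and $e_2$ meet at a point $a$, and those of
$e_3$ and $e_4$ at a point $b$. We call these the \emph{apexes} of $K$. An
apex may be at infinity. A member of $\P_m$ vanishes at such a point if its
part of degree $m$ vanishes in the corresponding direction.

By \emph{data} we mean a quadruple $p=(p_1,\dots,p_4)\in\P_m^4$, with $p_i$
taken modulo $\ell_i^2$. Let $\norm p$ be the largest of the maximum norms
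of $p_i$ and of its normal derivative on $e_i$, $1\le i\le4$. A function
$\psi$ \emph{matches} $p$ if $\psi-p_i$ and its gradient vanish on $e_i$
for each $i$. We say that $p_i$ and $p_k$ are \emph{compatible} if
$p_i-p_k$ lies in the ideal $(\ell_i^2,\ell_k^2)$. For adjacent sides this
means that $p_i$ and $p_k$ have the same value, the same gradient, and the
same mixed second derivative along the two sides at their common vertex.
Every $\psi\in D_m(K)$ matches some data, and as $\psi$ is smooth on $K$,
these data are compatible at the four vertices.

\begin{thm}\label{thm:local}
Let $K$ range over a compact family of nondegenerate convex quadrilaterals,
and let the data $p$ be compatible at the four vertices. Assume either that
\begin{enumerate}
\item $m\ge7$, $p_2-p_1$ vanishes at $a$, and $p_4-p_3$ vanishes at $b$; or
that
\item $m\ge6$, and no member of the family has two parallel sides.
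\end{enumerate}
Then some $\psi\in D_m(K)$ matches $p$ and satisfies
$\norm\psi_{W^2_\infty(K)}\le C\norm p$, with $C$ depending only on $m$ and
the family.
\end{thm}

The proof uses the following functions, which interpolate between $e_1$ and
$e_2$.

\begin{lem}\label{lem:chi}
Let $k\ge2$, let $g$ be a polynomial in one variable of degree at most
$k-2$, and put
\begin{equation*}
\chi_{k,g}(x)=\ell_3(x)^k\int_0^{\xi(x)}\frac{L_s(x)g(s)}{j(s)^{k+2}}\,ds,
\qquad
M_{k,g}=\int_0^1\frac{L_s\,g(s)}{j(s)^{k+2}}\,ds\in\P_1.
\end{equation*}
Then $\chi_{k,g}\in D_{k+1}(K)$, and it matches $0$ on $e_1$ and
$\ell_3^kM_{k,g}$ on $e_2$.
\end{lem}

\begin{proof}
Write $\chi=\ell_3^kI$. Since $L_{\xi(x)}(x)=0$, we have
\begin{equation}\label{eq:gradI}
\nabla I=\int_0^\xi\nabla L_s\,g(s)j(s)^{-k-2}\,ds,
\end{equation}
and the assertions about $e_1$ and $e_2$ follow. The function
$(\nabla\chi)\circ F$ depends continuously on $K$, and $\Q_k$ is closed. So
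in proving that $\chi\in D_{k+1}(K)$ we may assume that $j_1j_2\ne0$. By
\eqref{eq:L},
\begin{equation*}
\chi\circ F=\eta^kj(\xi)^k\int_0^\xi(\xi-s)\,[j(s)+j_2\eta]\,
g(s)j(s)^{-k-2}\,ds.
\end{equation*}
Expanding $g$ in powers of $j$, we meet only the integrals
$\int_0^\xi(\xi-s)j(s)^{-l}\,ds$ with $3\le l\le k+2$. Each is a multiple
of $j(\xi)^{2-l}$ plus an affine function of $\xi$. Hence
$\chi\circ F\in\Q_{k+1}$, and the chain rule shows that the components of
$J\,(\nabla\chi)\circ F$ belong to $\Q_{k+1}$.

On the other hand, $\nabla L_s$ is affine in $s$, so the integrand in
\eqref{eq:gradI} also involves only powers $j^{-l}$ with $l\ge3$. Thus
$(\nabla\chi)\circ F$ is a rational function whose denominator is a power of
$j(\xi)$. As $J=j(\xi)+j_2\eta$ is relatively prime to $j(\xi)$, we conclude
that $(\nabla\chi)\circ F$ is a polynomial. Since $J$ has degree one in each
variable, its components belong to $\Q_k$.
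\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that all six pairs $p_i,p_k$ are compatible. We claim that a
polynomial in $\P_m$ matches $p$. Assume that $P\in\P_m$ satisfies
$P\equiv p_k$ modulo $\ell_k^2$ for all $k<i$. Then
$p_i-P\in(\ell_i^2,\ell_k^2)$ for each $k<i$. For distinct $i,k,l$, the form
$\ell_l$ is not a zero divisor modulo $(\ell_i^2,\ell_k^2)$, as one sees by
using the three forms as coordinates. We may therefore divide out the
factors $\ell_k^2$ one after another, modulo $\ell_i^2$, and we find that
$p_i-P$ is congruent modulo $\ell_i^2$ to a multiple of
$\prod_{k<i}\ell_k^2$ in $\P_m$. Adding this multiple to $P$ completes the
induction on $i$. The map from $\P_m$ to data depends continuously on $K$,
and its kernel $(\ell_1\ell_2\ell_3\ell_4)^2\P_{m-8}$ has constant
dimension. By compactness, $P$ can be chosen with norm at most $C\norm p$.

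It remains to reduce to this case by subtracting the data of suitable
members of $D_m(K)$. We show how to make $p_1,p_2$ compatible while changing
$p_4-p_3$ only by an element of $(\ell_3^2,\ell_4^2)$. Exchanging the roles
of $\xi$ and $\eta$ then treats the other pair. Compatibility at the
vertices is preserved throughout.

For $q=\sum c_{\alpha\beta}\ell_1^\alpha\ell_2^\beta
\ell_3^{k-\alpha-\beta}\in\P_k$, let
\begin{equation*}
[q]=c_{00}+c_{10}\tau_1+c_{01}\tau_2+c_{11}\tau_1\tau_2
\in\R[\tau_1,\tau_2]/(\tau_1^2,\tau_2^2).
\end{equation*}
This is multiplicative, and $c_{00}=0$ exactly when $q$ vanishes at $a$. We
call $[p_2-p_1]$ the \emph{defect} of the data. It is zero exactly when
$p_1$ and $p_2$ are compatible.

In the first case the defect has no constant term. Consider the functions
\begin{equation*}
\ell_3^{m-5}\chi_{4,g}\quad(\deg g\le2),\qquad
\ell_3^{m-5}\ell_1\chi_{3,1}.
\end{equation*}
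Each is $\ell_3^2$ times a member of $D_{m-2}(K)$, so its data on $e_3$ and
$e_4$ are multiples of $\ell_3^2$. Their defects are $[M_{4,g}]$ and
$\tau_1[M_{3,1}]$. The moments of a quadratic $g$ against $1-s$, $s$, and
$s(1-s)$, with the positive weight $j^{-6}$, can be prescribed freely. By
\eqref{eq:L} we can thus arrange that $M_{4,g}=\ell_1$ or $\ell_2$, which
gives the defects $\tau_1$ and $\tau_2$. Next write
$M_{3,1}=c_1\ell_1+c_2\ell_2+c_3\ell_3$. At the vertex $F(0,0)$ we have
$\ell_1=\ell_3=0$ and $L_s=-sj(s)$, so $c_2\ne0$. The third defect is
$c_3\tau_1+c_2\tau_1\tau_2$. The three together form a basis for the
defects without constant term.

In the second case consider the functions $q\chi_{2,1}\in D_m(K)$, with $q$
one of
\begin{equation*}
\ell_3^{m-3},\qquad \ell_3^{m-4}\ell_1,\qquad \ell_3^{m-4}\ell_2,\qquad
\ell_3^{m-6}\ell_4^2\ell_1.
\end{equation*}
Their data on $e_3$ and $e_4$ are multiples of $\ell_3^2$ or $\ell_4^2$,
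and their defects are $[q][M_{2,1}]$. Now $a$ is finite, and by \eqref{eq:L}
the value $M_{2,1}(a)$ is a positive multiple of $j_1\ne0$. So $[M_{2,1}]$
is invertible. Also $[\ell_4]=\gamma_0+\gamma_1\tau_1+\gamma_2\tau_2$ with
all $\gamma_i\ne0$, by the independence of any three forms. The classes
$[q]$ are $1$, $\tau_1$, $\tau_2$, and
$\gamma_0^2\tau_1+2\gamma_0\gamma_2\tau_1\tau_2$. Hence we have a basis for
all defects.

In both cases the chosen functions and their defects depend continuously on
$K$. By compactness, the combination which removes the defect of $p$ has
norm at most $C\norm p$.
\end{proof}

We now pass to a mesh. The conditions at the apexes couple each edge to the
opposite edges of its two elements, and so form long chains. We uncouple
them by requiring that the polynomial on each edge interpolate one fixed
extension of $\psi$ at both apexes on its line, however distant these may
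be. This uses up two coefficients, and so costs two orders.

\begin{thm}\label{thm:global}
Consider shape-regular meshes of $\Omega$, and let $\psi\in H^2_0(\Omega)$.
\begin{enumerate}
\item If $\Omega$ is convex and $m\ge7$, then
\begin{equation*}
\inf_{\phi\in\Sigma_m}\norm{\psi-\phi}_2
\le Ch^{m-3}\norm\psi_{C^m(\bar\Omega)}.
\end{equation*}
\item If the angles between the lines of opposite sides of the elements are
bounded away from zero, and $m\ge6$, then
\begin{equation*}
\inf_{\phi\in\Sigma_m}\norm{\psi-\phi}_2
\le Ch^{m-1}\norm\psi_{C^{m+1}(\bar\Omega)}.
\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
Normalize $\psi$ so that the norm on the right equals $1$. Let $\mu=m-1$ in
the first case and $\mu=m+1$ in the second, so that $\mu\ge6$. For each edge
$e$, of length $h_e$, take Cartesian coordinates $(s,\nu)$ in which
$e=[0,h_e]\x\{0\}$. Let $g_e\in\P_{\mu-1}$ be the Hermite interpolant of
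$\psi(s,0)$ at the zeros of
\begin{equation*}
\omega_e(s)=s^3(s-h_e)^{\mu-3},
\end{equation*}
and let $n_e\in\P_{\mu-2}$ be that of $\partial_\nu\psi(s,0)$ at the zeros
of $\omega_e(s)/s$. Set
\begin{equation*}
p_e=g_e(s)+\omega_e(s)\kappa_e(s)+\nu\,n_e(s)\in\P_m .
\end{equation*}
In the second case $\kappa_e=0$. In the first, $\kappa_e$ is an affine
function to be chosen below so that $|\kappa_e|\le C$ on $e$, $\kappa_e=0$
on boundary edges, and the conditions at the apexes in
Theorem~\ref{thm:local} hold for every element.

At the ends of $e$, the value, the gradient, and the tangential derivative
of the gradient of $p_e$ agree with those of $\psi$. So the four polynomials
$p_e$ of an element $K$ are compatible at its vertices. Let $T$ be a Taylor
polynomial of $\psi$ of degree $\mu-1$ on $K$. On $e$ we have
$|p_e-T|\le Ch_K^\mu$ and $|\partial_\nu(p_e-T)|\le Ch_K^{\mu-1}$. Apply
Theorem~\ref{thm:local}, after scaling, to the data $p_e-T$, and add $T$ to
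the result. We obtain $\phi_K\in D_m(K)$ which matches the $p_e$ and
satisfies $\norm{\psi-\phi_K}_{W^2_\infty(K)}\le Ch_K^{\mu-2}$. Neighboring
elements match the same $p_e$, and $p_e=0$ on boundary edges. Hence the
$\phi_K$ define a function in $\Sigma_m$ with the required accuracy.

It remains to choose $\kappa_e$ when $\Omega$ is convex. We first extend
$\psi$ to a function $\Psi\in C^m(\R^2)$, of bounded norm and with support
in a fixed disc, which vanishes on the whole line through each side of
$\Omega$. By a partition of unity it suffices to do this near each point of
$\bar\Omega$. By convexity these lines meet $\bar\Omega$ only in its sides,
so any extension $\psi_1$ will do except near a corner. There we take affine
coordinates in which $\Omega$ is locally the positive quadrant, and use
$\psi_1(x,y)-\psi_1(x,0)-\psi_1(0,y)$.

On the line of $e$ put
\begin{equation*}
\varphi(s)=\frac{\Psi(s,0)-g_e(s)}{\omega_e(s)} .
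\end{equation*}
This is a divided difference of $\Psi$ of order $m-1$, so $\varphi$ and
$\varphi'$ are bounded. For $|s|$ beyond a fixed constant it equals
$-g_e/\omega_e$. Here $g_e$ has degree at most $m-2$ and bounded
coefficients, while $\omega_e$ is monic of degree $m-1$ with bounded zeros.
Therefore
\begin{equation}\label{eq:phi}
|\varphi(s)|\le C,\qquad |\varphi'(s)|\le C/(1+|s|),\qquad s\in\R,
\end{equation}
uniformly in $e$.

If $e$ is a boundary edge, then $\varphi=0$, and we set $\kappa_e=0$.
Otherwise, each of the two elements containing $e$ has one apex on the line
of $e$. Let these have coordinates $s_1,s_2$, with
$|s_1|\le|s_2|\le\infty$. If both are infinite, set $\kappa_e=0$. If $s_1$
is finite and $s_2$ is infinite or equal to $s_1$, set
$\kappa_e=\varphi(s_1)$. In the remaining case set
\begin{equation*}
\kappa_e(s)=\varphi(s_1)+(s-s_1)\frac{\varphi(s_2)-\varphi(s_1)}{s_2-s_1}.
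\end{equation*}
The quotient is at most $C/(1+|s_1|)$ in magnitude. If $s_1$ and $s_2$ have
the same sign, this follows from the second bound in \eqref{eq:phi}. If not,
it follows from the boundedness of $\varphi$ and $\varphi'$, since
$|s_2-s_1|\ge2|s_1|$. Thus $|\kappa_e|\le C$ on $e$ in every case.

By construction $p_e$ equals $\Psi$ at each finite apex on the line of $e$
of an element containing $e$. If such an apex is at infinity, then $p_e$ has
degree less than $m$ on that line, and so vanishes at the apex. Hence the
polynomials on opposite sides of any element agree at their apex, as
required.
\end{proof}

\section{Convergence of the displacement method}
We now return to \eqref{eq:prob} and state our main result.

\begin{thm}\label{thm:main}
Let $\Omega$ be a simply connected polygon, clamped on its whole boundary,
and consider mapped $\Q_r$ elements on shape-regular meshes.
\begin{enumerate}
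\item If $\Omega$ is not convex, there is a mesh sequence on which the
method locks for every $r$, both for elasticity and for the plate.
\item If $\Omega$ is convex, the method converges uniformly on every mesh
sequence with $h\to0$, provided that $r\ge6$ for elasticity and $r\ge7$ for
the plate. If $u^\lambda=z+\lambda^{-1/2}y$, where $z\in Z$ has stream
function $\psi$, then
\begin{equation}\label{eq:rate}
\norm{u^\lambda-u_h^\lambda}_1\le
Ch^\alpha\bigl(\norm\psi_{C^{r+2}(\bar\Omega)}+\norm y_{r+1}\bigr),
\end{equation}
with $C$ independent of $\lambda$. Here $\alpha=r-2$ for elasticity and
$\alpha=r-3$ for the plate.
\item On the unit square there are meshes, and smooth solutions independent
of $\lambda$, for which $E_h(f)\ge ch^{\max(\alpha,0)}$ for small $h$, with
the same $\alpha$. This holds for every $r\ge1$.
\item If the angles between opposite sides of the elements are bounded away
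from zero, then for any $\Omega$ the conclusions of \textup{(2)} hold with
$\alpha=r$ for elasticity and $r\ge5$, and with $\alpha=r-1$ for the plate
and $r\ge6$.
\end{enumerate}
\end{thm}

\begin{proof}
In both problems the stream functions of $Z_h$ lie in $\Sigma_{r+1}$. By
Theorems~\ref{thm:abstract} and \ref{thm:spiral}, $E_h(f)$ stays away from
zero for every load whose limiting stream function is nonzero at $a$. This
proves (1). For (3), take $f=\A(z,\cdot\,)$, where $z$ has the stream
function of Theorem~\ref{thm:lower}, with $m=\max(r+1,3)$ for elasticity and
$m=\max(r,3)$ for the plate. For (2) and (4), apply
Theorem~\ref{thm:global} with $m=r+1$ for elasticity and $m=r$ for the
plate. Uniform convergence follows from Theorem~\ref{thm:abstract} and the
density of $C_c^\infty(\Omega)$ in $H^2_0(\Omega)$. The estimate
\eqref{eq:rate} follows from the last part of that theorem and the standard
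bound $\dist(y,H_h)\le Ch^r\norm y_{r+1}$.
\end{proof}

\begin{remarks}
1.~The uniform convergence in (2) and (4) requires no regularity. The
smoothness in \eqref{eq:rate} is a hypothesis, which corner singularities or
boundary layers may violate.

2.~The lower bounds depend only on $u^\infty$. For the plate they therefore
hold for the purely transverse load with the same Kirchhoff solution.
\end{remarks}

Finally, the hypothesis of (4) is easy to arrange. Start with a
shape-regular mesh in which every element has an interior vertex, and fix a
small $\epsilon>0$. Order the interior vertices, and assign each element to
the last of its interior vertices. Move the vertices one at a time, each
within a disc whose radius is $\epsilon$ times the local mesh size. When a
vertex is moved, the other vertices of the elements assigned to it are
already in their final positions. Each of those elements acquires parallel
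sides only if the vertex lies on one of two lines. The number of lines is
bounded by shape regularity, so the disc contains a point whose distance
from all of them is a fixed fraction of its radius. The new mesh is
shape-regular, and its opposite sides make angles of at least $c\epsilon$.
Thus, for $r\ge5$, a small distortion of the mesh gives the displacement
method for elasticity the full order $r$, uniformly in $\lambda$.

\end{document}
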